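# A short proof of finite sample posterior concentration in high-dimensional regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strawn, Armagan, Saab, Carin and Dunson bounded the expected posterior mass outside a ball around a compressible regression vector, for an arbitrary prior and a fixed sample size. Their proof builds a hypothesis test from the Dantzig selector and depends on the recovery theorem for that estimator. We give a short, self-contained proof that uses no estimator. The event that keeps the posterior's normalizing constant large is already a sufficient test. The same argument gives a smaller radius, removes one of the four terms in the bound, and extends to every design with $\delta_{2S}<1$ and normalized columns.

## 1. Introduction

Suppose that a response $y\in\mathbb R^n$ is generated by

$$y=X\beta^0+e,\qquad e\sim\mathcal N(0,\sigma^2I_n),$$

where the design $X$ has $p$ columns and $p$ may be far larger than $n$. Compressed sensing shows that a nearly sparse $\beta^0$ can still be estimated accurately. A Bayesian would like to know when the whole posterior lies near $\beta^0$. The main theorem of Strawn et al. [12, Theorem 3.1] answers this with an explicit inequality that holds for every prior. The prior enters only through its mass near $\beta^0$ and its mass on distant vectors that are not compressible.

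The proof in [12] passes through point estimation. It imports a lemma of Candès and Tao [4, Lemma 3.1] and combines it with the cone inequality for an $\ell_1$ minimizer to bound the error of the Dantzig selector. It then turns the selector into a test and bounds both error probabilities. Finally, it introduces a second event, on which $X^T(y-X\beta^0)$ is small, to control the denominator in Bayes's formula.

We show that this last event can do all of the work. It is likely under $\beta^0$, and a one-dimensional Gaussian tail bound shows that it is unlikely under every distant compressible vector.

### 1.1. Contributions

- We prove the theorem of [12], restated as Theorem 3.1, with its original hypotheses and constants. The linear program, the cone inequality, the recovery theorem and the separate test all disappear. The geometry reduces to one inner product estimate, Lemma 2.1, which we prove in a few lines from the definitions. The probability consists of the Gaussian tail bound, one union bound and Tonelli's theorem.
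- With no extra steps, the proof gives the sharper Theorem 3.2. Its radius is at most a quarter of the original one, and it depends on $\sqrt S+\sqrt\alpha$ where the original depends on $\sqrt{S\alpha}$. For the sparsity($S$)-Gaussian prior this gives the rate $\sqrt{S\log p/n}$, which [12] reaches only through a separate analysis of that prior.
- The condition $\delta_{2S}+\theta_{S,2S}<1$, which [12] inherits from the Dantzig selector, is not essential. With different constants, $\delta_{2S}<1$ is enough (Proposition 3.3).

### 1.2. Related work

The closest work is [12], which contains the only earlier proof of Theorem 3.1 that we know. We keep its noise event and its way of bounding the denominator on that event. Treating the numerator and denominator separately, with a change of measure in the numerator, goes back to Schwartz [10]; see also [6]. Viewed as a test, the complement of the noise event is the familiar max test, studied for sparse regression in [1, 7].

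Lemma 2.1 is a relative of [4, Lemma 3.1], whose proof sorts a vector into a sequence of blocks and sums over them. We avoid the blocks by setting aside one exceptional set of $S$ coordinates. That device comes from Candès and Tao's construction of dual certificates [3, Lemma 2.1]. Cai and Zhang [2] use a similar bound for the inner product of a sparse and a non-sparse vector.

Later work obtains the rate $\sqrt{S\log p/n}$ for broad classes of priors, so the rate in Section 4 is not new. Castillo, Schmidt-Hieber and van der Vaart [5] also work directly on a noise event of this kind, but their argument uses the form of a Laplace slab. Song and Liang [11] treat shrinkage priors, and Jiang and Sun [9] treat spike-and-slab priors, using tests that maximize over candidate supports. Jeong [8] uses covering numbers. These results place conditions on the prior, whereas Theorem 3.1 places none. Our proofs invoke no result from any of the cited papers.

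### 1.3. Organization

Section 2 fixes notation and states the geometric lemma. Section 3 states the bound and its sharper forms, and Section 4 applies them to one prior. Appendix A contains the entire proof of Theorems 3.1 and 3.2. Appendix B proves Proposition 3.3.

## 2. Preliminaries

### 2.1. Notation

Throughout, $p\ge2$, $S$ is an integer with $1\le S\le p$, and $R\ge0$. We label the assumptions as in [12].

- **(A1)** Every column of $\widetilde X=X/\sqrt n$ has Euclidean norm one.
- **(A2)** $\beta^0$ is $S$-sparse, that is, it has at most $S$ nonzero entries.
- **(A3)** The noise level $\sigma>0$ is known.

Assumption (A2) is used only in Section 4.

We write $\|\cdot\|_u$ for the $\ell_u$ norm and $B^{\ell_u}_r(\beta)$ for the open $\ell_u$ ball of radius $r$ about $\beta$. The vector $h_T$ agrees with $h$ on the index set $T$ and vanishes elsewhere. "The $k$ largest entries" refers to absolute value, with ties broken arbitrarily. If fewer than $k$ entries are available, we take all of them.

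**Definition 2.1.** The set $\mathcal P_{S,R}$ of *$(S,R)$-compressible* vectors consists of those $\beta\in\mathbb R^p$ whose $\ell_1$ distance from the $S$-sparse vectors is at most $R$. Equivalently, deleting the $S$ largest entries of $\beta$ leaves $\ell_1$ norm at most $R$. We abbreviate $\mathcal P=\mathcal P_{S,R}$.

By the triangle inequality, the difference of two members of $\mathcal P$ lies in $\mathcal P_{2S,2R}$.

Let $f(y|\beta)$ be the density of $\mathcal N(X\beta,\sigma^2I_n)$, with corresponding probability $\mathrm{pr}_\beta$ and expectation $\mathbb E_\beta$. A prior is a Borel probability measure $\Pi$ on $\mathbb R^p$, and its posterior is

$$\Pi(\mathcal B|y)=\frac{\int_{\mathcal B}f(y|\beta)\,d\Pi(\beta)}{\int f(y|\beta)\,d\Pi(\beta)}.$$

For $c>0$, put

$$\lambda_c=\sqrt{2(1+c)\log p},\qquad q_c=\frac1{p^c\sqrt{\pi\log p}}.$$

A standard normal variable $Z$ satisfies $\Pr(Z\ge x)\le e^{-x^2/2}/(x\sqrt{2\pi})$ for $x>0$. Hence

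$$\Pr(Z\ge\lambda_c)\le\frac{q_c}{2p}.\tag{1}$$

### 2.2. The design matrix

The restricted isometry constant $\delta=\delta_{2S}$ and the restricted orthogonality constant $\theta=\theta_{S,2S}$ are the least nonnegative numbers such that

$$\big|\,\|\widetilde Xb\|_2^2-\|b\|_2^2\,\big|\le\delta\|b\|_2^2,\qquad|\langle\widetilde Xb,\widetilde Xb'\rangle|\le\theta\|b\|_2\|b'\|_2$$

whenever $b$ is $2S$-sparse, $b'$ is $S$-sparse, and their supports are disjoint. The remaining assumption of [12] is:

- **(A4)** $\delta+\theta<1$.

We need only one consequence of it. If $h$ is long and compressible, then $\widetilde Xh$ correlates strongly with some sparse combination of the columns.

**Lemma 2.1.** *Assume (A4). For every nonzero $h\in\mathcal P_{2S,2R}$ there is a $2S$-sparse vector $w$ with $\|w\|_2=1$ and*

$$\langle\widetilde Xw,\widetilde Xh\rangle\ge(1-\delta-\theta)\|h\|_2-(1-\delta+\theta)\frac R{\sqrt S}.$$

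## 3. The finite sample bound

For $\tau>0$, set

$$C_\tau=\frac13\sqrt{\frac{2\sigma^2(1+\tau)\log p}{n}},\qquad\mathcal D=B^{\ell_1}_{C_\tau}(\beta^0).$$

If $\Pi(\mathcal D)=0$, the bounds below are read as $+\infty$.

**Theorem 3.1** (Strawn et al. [12])**.** *Assume (A1), (A3) and (A4). Let $\beta^0\in\mathcal P$, $\tau>0$ and $\alpha>1+\tau$, and put*

$$\varepsilon=\frac{8\sigma}{1-\delta-\theta}\sqrt{\frac{(1+\alpha)S\log p}{n}}+2\,\frac{1-\delta+\theta}{1-\delta-\theta}\,\frac R{\sqrt S}.$$

*Then every prior $\Pi$ satisfies*

$$\mathbb E_{\beta^0}\Pi\big(B^{\ell_2}_{2\varepsilon}(\beta^0)^c\,\big|\,y\big)\le q_\alpha+\frac{p^{1+\tau}\,\Pi\big(B^{\ell_2}_{2\varepsilon}(\beta^0)^c\setminus\mathcal P\big)}{\Pi(\mathcal D)}+\frac{p^{1+\tau}q_\alpha}{\Pi(\mathcal D)}+q_\tau.\tag{2}$$

In our proof, the last three terms all come from a single event $\mathcal A$. The term $q_\tau$ bounds the probability that $\mathcal A$ fails under $\beta^0$. The factor $p^{1+\tau}/\Pi(\mathcal D)$ comes from the normalizing constant on $\mathcal A$. It multiplies the probability of $\mathcal A$ under a distant $\beta$, which is at most $q_\alpha$ when $\beta\in\mathcal P$ and at most one otherwise. The first term of (2) pays for a failure of the Dantzig selector, and we do not need it.

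### 3.1. Sharpening Theorem 3.1

The proof yields the following statement directly.

**Theorem 3.2.** *Assume (A1), (A3) and (A4). Let $\beta^0\in\mathcal P$ and $\alpha,\tau>0$, and put*

$$\Delta=2\sigma\Big(\sqrt{(1+\tau)S}+\sqrt{1+\alpha}\Big)\sqrt{\frac{\log p}{n}},\qquad r=\frac{\Delta+(1-\delta+\theta)R/\sqrt S}{1-\delta-\theta}.$$

*Then every prior $\Pi$ and every Borel set $\mathcal B\subset B^{\ell_2}_r(\beta^0)^c$ satisfy*

$$\mathbb E_{\beta^0}\Pi(\mathcal B|y)\le q_\tau+\frac{p^{1+\tau}}{\Pi(\mathcal D)}\Big(\Pi(\mathcal B\setminus\mathcal P)+\frac{q_\alpha}{2p}\Big).\tag{3}$$

The analysis of an $\ell_1$ minimizer must deduce from optimality that the error has a small tail, and (A4) is used to close that estimate. In our argument both vectors are compressible from the start, so (A4) serves only to match the constants of [12].

**Proposition 3.3.** *Theorem 3.2 remains true if (A4) is replaced by $\delta<1$ and $r$ is replaced by*

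$$r'=\frac{2\Delta}{1-\delta}+2\Big(1+\frac\theta{1-\delta}\Big)^2\frac R{\sqrt S}.$$

## 4. An asymptotic application

For sparse priors, $\Pi(\mathcal D)$ is typically about $p^{-cS}$, so one takes $\alpha$ of order $S$. With $R=0$ and $\tau$ fixed, Theorem 3.1 then gives a radius of order $S\sqrt{\log p/n}$. Theorem 3.2 improves this by a factor of $\sqrt S$.

**Example 4.1.** The sparsity($S$)-Gaussian prior picks a support of size $S$ uniformly at random and fills it with independent $\mathcal N(0,V^2)$ entries. Assume (A1)–(A4), $n\le p$ and $\|\beta^0\|_\infty\le C$. Take $R=0$ and $\tau=1$, so that $\Pi(\mathcal P)=1$.

Fix a set $T$ of size $S$ containing the support of $\beta^0$. Every $\beta$ supported in $T$ with $\|\beta-\beta^0\|_\infty\le\sigma/(2p^2)$ belongs to $\mathcal D$, because $\sigma/(2p)<C_1$. Let $m$ be the value of the $\mathcal N(0,V^2)$ density at $C+\sigma$. For $p\ge1/(m\sigma)$,

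$$\Pi(\mathcal D)\ge\binom pS^{-1}\Big(\frac{m\sigma}{p^2}\Big)^S\ge p^{-4S}.$$

Choose $\alpha=4S+2$. Since $2(\sqrt{2S}+\sqrt{4S+3})\le9\sqrt S$, inequality (3) gives

$$\mathbb E_{\beta^0}\Pi\bigg(\|\beta-\beta^0\|_2\ge\frac{9\sigma}{1-\delta-\theta}\sqrt{\frac{S\log p}{n}}\;\bigg|\;y\bigg)\le\frac{3}{2p\sqrt{\pi\log p}}.$$

If $\sigma$, $V$ and $C$ are fixed and $\delta+\theta$ stays away from one, the posterior is therefore consistent whenever $S\log p=o(n)$. This is the condition obtained in [12, Theorem 3.2 and Appendix B] by computing the posterior explicitly.

## Appendix A

**Proof of Lemma 2.1.** Let $T$ index the $2S$ largest entries of $h$. Put $a=\|h_T\|_2$, $w=h_T/a$ and $\rho=R/\sqrt S$. We have $\|h_{T^c}\|_1\le2R$ and $\|h_{T^c}\|_\infty\le a/\sqrt S$. Hence

$$\|h_{T^c}\|_2^2\le2a\rho,\qquad\|h\|_2\le\sqrt{a^2+2a\rho}\le a+\rho.\tag{4}$$

Put $z=\widetilde X^T\widetilde Xw$. Let $J$ index the $S$ largest entries of $z$ outside $T$, and let $K=(T\cup J)^c$. Since $\|z_J\|_2^2=\langle\widetilde Xw,\widetilde Xz_J\rangle\le\theta\|z_J\|_2$, we have $\|z_J\|_2\le\theta$, and so $\|z_K\|_\infty\le\theta/\sqrt S$. Therefore

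$$\begin{aligned}\langle\widetilde Xw,\widetilde Xh\rangle&=a\|\widetilde Xw\|_2^2+\langle z_J,h_J\rangle+\langle z_K,h_K\rangle\\&\ge(1-\delta)a-\theta\|h_J\|_2-2\theta\rho.\end{aligned}\tag{5}$$

Substituting first $\|h_J\|_2\le a$ and then $a\ge\|h\|_2-\rho$ proves the lemma. ∎

**Proof of Theorem 3.2.** We may assume $\Pi(\mathcal D)>0$. Define

$$W=\widetilde X^T(y-X\beta^0)/\sigma,\qquad\mathcal A=\{y:\|W\|_\infty\le\lambda_\tau\}.$$

Under $\mathrm{pr}_{\beta^0}$, each coordinate of $W$ is standard normal by (A1). So (1) and the union bound give $\mathrm{pr}_{\beta^0}(\mathcal A^c)\le q_\tau$. For a given $\beta$, write $g=\sqrt n(\beta-\beta^0)/\sigma$.

*Distant vectors.* Let $\beta\in\mathcal B\cap\mathcal P$, and take $w$ from Lemma 2.1 with $h=\beta-\beta^0$. Since $\|h\|_2\ge r$, we have $\langle\widetilde Xw,\widetilde Xh\rangle\ge\Delta$. Under $\mathrm{pr}_\beta$, the variable $\langle w,W\rangle$ is thus normal with variance $\|\widetilde Xw\|_2^2\le1+\delta\le2$ and mean

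$$\langle\widetilde Xw,\widetilde Xg\rangle\ge\sqrt n\,\Delta/\sigma=\sqrt{2S}\,\lambda_\tau+\sqrt2\,\lambda_\alpha.$$

On $\mathcal A$ this variable is at most $\|w\|_1\lambda_\tau\le\sqrt{2S}\,\lambda_\tau$, which is at least $\lambda_\alpha$ standard deviations below its mean. By (1),

$$\mathrm{pr}_\beta(\mathcal A)\le\frac{q_\alpha}{2p}\qquad\text{for }\beta\in\mathcal B\cap\mathcal P.\tag{6}$$

*Nearby vectors.* Let $\beta\in\mathcal D$. By (A1), $\|\widetilde Xg\|_2\le\|g\|_1\le\lambda_\tau/3$. For $y\in\mathcal A$ it follows that

$$\log\frac{f(y|\beta)}{f(y|\beta^0)}=\langle g,W\rangle-\frac12\|\widetilde Xg\|_2^2\ge-\frac{\lambda_\tau^2}3-\frac{\lambda_\tau^2}{18}\ge-\frac{\lambda_\tau^2}2=-(1+\tau)\log p.$$

*Bayes's formula.* Restricting the denominator to $\mathcal D$ now gives, for $y\in\mathcal A$,

$$\Pi(\mathcal B|y)\,f(y|\beta^0)\le\frac{p^{1+\tau}}{\Pi(\mathcal D)}\int_{\mathcal B}f(y|\beta)\,d\Pi(\beta).$$

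Integrate this over $y\in\mathcal A$ using Tonelli's theorem, and use $\Pi(\mathcal B|y)\le1$ on $\mathcal A^c$. The result is

$$\mathbb E_{\beta^0}\Pi(\mathcal B|y)\le q_\tau+\frac{p^{1+\tau}}{\Pi(\mathcal D)}\int_{\mathcal B}\mathrm{pr}_\beta(\mathcal A)\,d\Pi(\beta).$$

The integrand is at most one on $\mathcal B\setminus\mathcal P$ and satisfies (6) on $\mathcal B\cap\mathcal P$. This proves (3). ∎

**Proof of Theorem 3.1.** Since $\tau<\alpha$ and $S\ge1$, we have $\Delta\le4\sigma\sqrt{(1+\alpha)S\log p/n}$, and so $r\le\varepsilon/2$. Thus (3) applies to $\mathcal B=B^{\ell_2}_{2\varepsilon}(\beta^0)^c$, and its right side is at most that of (2). ∎

## Appendix B

**Proof of Proposition 3.3.** Inequalities (4) and (5) do not use (A4). Put $\kappa=\theta/(1-\delta)$. By (4) and the arithmetic-geometric mean inequality,

$$\kappa\|h_J\|_2\le\kappa\sqrt{2a\rho}\le\frac a2+\kappa^2\rho.$$

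Inserting this in (5) and using $a\ge\|h\|_2-\rho$ gives

$$\langle\widetilde Xw,\widetilde Xh\rangle\ge\frac{1-\delta}2\big(a-2\kappa^2\rho-4\kappa\rho\big)\ge\frac{1-\delta}2\big(\|h\|_2-2(1+\kappa)^2\rho\big).$$

The right side is at least $\Delta$ when $\|h\|_2\ge r'$. The proof of Theorem 3.2 used (A4) only for this lower bound and for $\delta<1$, so the rest of it applies unchanged. ∎

## References

[1] Arias-Castro, E., Candès, E. J. and Plan, Y. (2011). Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism. *Annals of Statistics* **39**, 2533–2556.

[2] Cai, T. T. and Zhang, A. (2013). Compressed sensing and affine rank minimization under restricted isometry. *IEEE Transactions on Signal Processing* **61**, 3279–3290.

[3] Candès, E. J. and Tao, T. (2005). Decoding by linear programming. *IEEE Transactions on Information Theory* **51**, 4203–4215.

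[4] Candès, E. J. and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Annals of Statistics* **35**, 2313–2351.

[5] Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. *Annals of Statistics* **43**, 1986–2018.

[6] Ghosal, S., Ghosh, J. K. and van der Vaart, A. (2000). Convergence rates of posterior distributions. *Annals of Statistics* **28**, 500–531.

[7] Ingster, Y. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electronic Journal of Statistics* **4**, 1476–1526.

[8] Jeong, S. (2025). $L_2$-norm posterior contraction in Gaussian models with unknown variance. arXiv:2506.00401.

[9] Jiang, B. and Sun, Q. (2019). Bayesian high-dimensional linear regression with generic spike-and-slab priors. arXiv:1912.08993.

[10] Schwartz, L. (1965). On Bayes procedures. *Zeitschrift für Wahrscheinlichkeitstheorie und Verwandte Gebiete* **4**, 10–26.

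[11] Song, Q. and Liang, F. (2017). Nearly optimal Bayesian shrinkage for high dimensional regression. arXiv:1712.08964.

[12] Strawn, N., Armagan, A., Saab, R., Carin, L. and Dunson, D. (2014). Finite sample posterior concentration in high-dimensional regression. *Information and Inference* **3**, 103–133. Statement numbers refer to arXiv:1207.4854.
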